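\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\gep}{\varepsilon}
\newcommand{\gp}{\varphi}
\newcommand{\go}{\omega}
\newcommand{\gO}{\Omega}
\newcommand{\gD}{\Delta}
\newcommand{\gl}{\lambda}
\newcommand{\tf}{\textnormal{\textsc{f}}}

\begin{document}

\title[The size of the oscillations of the Harris function]
{The size of the oscillatory critical amplitude in hierarchical pinning
models and of the Harris function}
\author{Claude}
\date{Autonomous unpublished manuscript}

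\begin{abstract}
The critical amplitude of the hierarchical pinning model is a periodic function
$\gO$, which is also the Harris function of a branching process with maximal
offspring $d$ and mean $w$. It is known that $\gO$ is not constant when $w<d$,
but the size of its oscillations has been studied mainly by numerical and
perturbative means. We prove that $\log(\max\gO/\min\gO)$ lies between
$\kappa_d\log(d/w)$ and $\log(d/w)$ for every supercritical offspring law, with
$\kappa_d>0$ depending only on $d$. For every quadratic map we show that
$\log\gO$ is a sinusoid up to a relative error $10^{-4}$, we give its amplitude
as a convergent series, and we prove that its oscillation is between
$2.8\times10^{-8}\,w(2-w)$ and $1.6\times10^{-7}\,w(2-w)$. We also determine, in
every degree, the maximal strip of analyticity of $\gO$ in terms of the Julia
set. These results strengthen a theorem of Costin and Giacomin and correct one of
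its assertions.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Pinning models, branching processes and the Harris function}
Let
\begin{equation}
f(x)\,=\,\sum_{j=0}^d p_jx^j\,,\qquad p_j\ge0\,,\quad p_d>0\,,\quad f(1)=1\,,
\end{equation}
and let $f_n$ be its $n$-th iterate. We set $w:=f'(1)$ and we always assume
$1<w<d$; the second inequality only excludes $f(x)=x^d$. We use the notation
\begin{equation}
\gamma:=\frac{\log d}{\log w}\,,\qquad \tau:=\frac{2\pi}{\log d}\,,\qquad
\gep:=\log\frac dw\,.
\end{equation}
The number $f_n(e^h)$ is the partition function of a hierarchical pinning model
\cite{DHV}, with free energy $\tf(h):=\lim_n d^{-n}\log f_n(e^h)$. It also equals
$\bbE[\exp(hW_n)]$, where $W_n$ is the Galton--Watson process with offspring law
$(p_j)$. The moment generating function $\psi$ of $\lim_n W_n/w^n$ is entire and
satisfies
\begin{equation}
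\psi(ws)=f(\psi(s))\,,\qquad \psi(0)=\psi'(0)=1\,.
\end{equation}
Since $\tf(\log f(e^h))=d\,\tf(h)$, the formula
\begin{equation}\label{eq:Phi}
\Phi(s)\,:=\,\tf(\log\psi(s))\,=\,s^\gamma\,\gO(\log s)\,,\qquad s>0\,,
\end{equation}
defines a positive $\log w$-periodic function $\gO$, the \emph{Harris function}.
It is real analytic, and by \cite{Harris} and \cite[Prop.~1.2]{CG}
\begin{equation}
\log\psi(s)\stackrel{s\to\infty}{\sim}s^\gamma\gO(\log s)\,,\qquad
\tf(h)\stackrel{h\searrow0}{\sim}h^\gamma\gO(\log h)\,.
\end{equation}
The inverse of $\Phi$ has the form
\begin{equation}\label{eq:H}
H(t)\,:=\,\Phi^{-1}(t)\,=\,t^{1/\gamma}\go(\log t)\,,\qquad\text{so that}\quad
\gO(\log H(t))=\go(\log t)^{-\gamma}\,,
\end{equation}
where $\go$ is $\log d$-periodic. For a function $g$ of period $\ell$ we write
$\widehat g_n:=\ell^{-1}\int_0^\ell g(x)e^{-2\pi inx/\ell}\dd x$.

\subsection{Earlier work and the main issue}
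The quantity we want to estimate is
\begin{equation}\label{eq:Delta}
\gD\,:=\,\log\frac{\max\gO}{\min\gO}\,=\,\gamma\log\frac{\max\go}{\min\go}\,.
\end{equation}
Harris left open whether $\gD>0$. Computations for quadratic maps \cite{BN,CG}
show a nearly sinusoidal oscillation of order $10^{-7}$ or less; see \cite{BB}
for related near-constancy phenomena. For Potts models, Derrida, Itzykson and Luck
\cite{DIL} compared the size of such oscillations with the geometry of a Julia
set.

Costin and Giacomin \cite[Th.~1.3]{CG}, building on \cite{CH}, proved for $d=2$
that $\gD>0$, and they represented the Julia set by means of $\go$. They
single out the estimation of the size of the oscillations as a difficult problem,
and they carry it out with computer assistance for one map. In arbitrary degree,
$\gD>0$ follows from a theorem of Derfel, Grabner and Vogl \cite[\S2]{DGV}. That
paper also shows that a sector free of the filled Julia set gives a strip of
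analyticity for $\gO$, and it expresses $\widehat\gO_n$ as a residue of a Mellin
transform of the harmonic measure. Derrida and Giacomin \cite{DG} computed $\gO$
perturbatively for $f$ close to $x^d$ and for $d$ large. To our knowledge no lower
bound on $\gD$ that is uniform in the offspring law has been available, even for
$d=2$.

\subsection{The size of the oscillations}
Our first result determines $\gD$ up to a factor that depends only on the degree.

\begin{theorem}\label{th:size}
For every $d\ge2$ there exists $\kappa_d>0$ such that for every $f$ of degree $d$
as above
\begin{equation}
\kappa_d\log\frac dw\ \le\ \gD\ \le\ \log\frac dw\,.
\end{equation}
\end{theorem}

The main content is the lower bound. It shows in particular that the oscillations
do not vanish when $w\searrow1$, although their period does, nor when
$p_d\searrow0$. The constant $\kappa_d$ comes from a compactness argument and we
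have no explicit value for $d\ge3$. For $d=2$ everything can be made explicit.
Set $c:=w(2-w)/4$ and define the power series $B$ and the numbers $\ell_m$ by
\begin{equation}\label{eq:B}
2B(x)=cx+B(x)^2+B(x^2)\,,\quad B(0)=0\,,\qquad
-\log(1-B(x))=\sum_{m\ge1}\ell_mx^m\,.
\end{equation}
We will see that $\ell_m\ge0$ and $\sum_m\ell_m=\log(2/w)$, so that we can set
\begin{equation}\label{eq:A}
D\,:=\,\sum_{m\ge1}\ell_m\,m^{2\pi i/\log2}\,,\qquad
A\,:=\,\frac{2\,|\Gamma(2\pi i/\log 2)|}{|\log w+2\pi i|}\,|D|\,.
\end{equation}

\begin{theorem}\label{th:quad}
For every $f$ with $d=2$ and $1<w<2$ we have $c/3\le|D|\le7c/4$, and there are
real constants $C$ and $x_0$ such that
\begin{equation}\label{eq:sinus}
\sup_{x\in\bbR}\left|\log\gO(x)-C-A\cos\frac{2\pi(x-x_0)}{\log w}\right|
\,\le\,10^{-4}A\,.
\end{equation}
Moreover $\gO$ has exactly two critical points in each period, and
\begin{equation}\label{eq:explicit}
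2.8\times10^{-8}\,w(2-w)\ \le\ \gD\ \le\ 1.6\times10^{-7}\,w(2-w)\,.
\end{equation}
\end{theorem}

Thus near-constancy is accounted for by the factor
$|\Gamma(2\pi i/\log2)|=5.452\ldots\times10^{-7}$, and there is no value of $w$ at
which a further cancellation takes place.

\subsection{Julia set, strip of analyticity and oscillations}
Let $K$ be the filled Julia set of $f$, let $J=\partial K$, and let $\cA$ be the
inverse B\"ottcher function (see \S\ref{sec:prelim}). The relevant geometric
quantity is the angle
\begin{equation}
\theta\,:=\,\liminf_{z\to1,\ z\in J\setminus\{1\}}|\arg(z-1)|\,.
\end{equation}

\begin{theorem}\label{th:Julia}
Let $d\ge2$.
\begin{enumerate}
\item We have $0<\theta<\pi/(2\gamma)$. The function $\gO$ is analytic in the strip
$\{|\Im z|<\theta\}$ and in no wider one, so that
$\limsup_{n\to\infty}|\widehat\gO_n|^{1/n}=\exp(-2\pi\theta/\log w)$. For $n\ge1$
\begin{equation}\label{eq:Herglotz}
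|\widehat\gO_n|\,\le\,\widehat\gO_0\,
\frac{\cos(\gamma\theta)}{\sinh(2\pi n\theta/\log w)}\,.
\end{equation}
\item Assume that $J$ is connected, which is always the case for $d=2$. Then $\go$
is analytic in $\{|\Im z|<\pi/2\}$, we have
$\cA(z)=\psi((\log z)^{1/\gamma}\go(\log\log z))$ for $|z|>1$, and
$\delta:=\pi/2-\gamma\theta$ satisfies
\begin{equation}\label{eq:conn}
\delta\,\le\,\frac{\log2\,\log d}{\pi}\,,\qquad
\gD\,\le\,\sum_{n\ge1}\frac{4\delta}{\sinh(n\pi^2/\log d)}\,.
\end{equation}
\end{enumerate}
\end{theorem}

Analyticity in $\{|\Im z|<\theta\}$ is contained in \cite{DGV}, and the
representation of $\cA$ is that of \cite{CH,CG} when $d=2$. We include them
because the other statements are built on them. An analogous angle governs the
left tail of the martingale limit in \cite{Kut}, where a heuristic argument
amounting to $\delta\approx0$ is given.

\begin{rem}
It is asserted in \cite[Th.~1.3(2)]{CG} (we refer to the arXiv version) that for
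$d=2$ the function $\gO$ is analytic in $\{|\Im z|<\pi/(2\gamma)\}$. By
Theorem~\ref{th:Julia}(1) this is not so. The argument there shows that $H^{-1}$
is analytic on the image of the right half-plane under $H$, but this image does
not contain the sector $\{|\arg s|<\pi/(2\gamma)\}$. By \eqref{eq:explicit} and
\eqref{eq:conn} the deficit satisfies $w(2-w)/200\le\delta\le0.153$. The bound
$\widehat\gO_n=O(\exp(-n\pi^2/\gamma'))$, $\gamma'>\gamma$, stated in \cite{CG}
remains true. Indeed Theorem~\ref{th:Julia} gives the stronger bound
$\limsup_n|\widehat\gO_n|^{1/n}\le4e^{-\pi^2/\log2}<e^{-12.8}$.
\end{rem}

Theorems~\ref{th:size} and~\ref{th:Julia} are proven in Section~\ref{sec:proofs}
and Theorem~\ref{th:quad} in Section~\ref{sec:quant}.

\section{Proofs}\label{sec:proofs}

\subsection{Two lemmas}\label{sec:prelim}
We recall some standard facts \cite[\S9]{Milnor}. Let $P$ be a real polynomial of
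degree $d\ge2$ with positive leading coefficient. Its Green's function
$G_P:=\lim_nd^{-n}\log^+|P_n|$ is continuous, vanishes on the filled Julia set, is
positive and harmonic elsewhere, and satisfies $G_P\circ P=d\,G_P$. For $t_0$
large there is a conformal map $\cA_P$ of $\{|z|>e^{t_0}\}$ onto $\{G_P>t_0\}$,
positive for large positive $z$, such that $\gp_P(t):=\cA_P(e^t)$ satisfies
\begin{equation}\label{eq:Bott}
\gp_P(dt)=P(\gp_P(t))\,,\qquad G_P(\gp_P(t))=\Re t\qquad(\Re t>t_0)\,.
\end{equation}
If the Julia set is connected one can take $t_0=0$. We drop the subscript when
$P=f$. Note that $\tf(h)=G(e^h)$ for $h\ge0$. On $(0,\infty)$ the functions $\tf$
and $\Phi$ are analytic and convex, with positive derivative. They vanish at $0$,
and $\tf(h)\sim h$ as $h\to\infty$.

\begin{lemma}\label{lem:rigid}
Suppose that $P$ has non-negative coefficients, $P(0)=0$ and $1\le P'(0)<d$. Then
$\gp_P$ does not extend to an entire function. In particular $\gp$ does not.
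\end{lemma}

\begin{proof}
An entire extension would be real on $\bbR$ and would satisfy
$\gp_P(dt)=P(\gp_P(t))$ on $\bbC$. It has no zero $t>0$, because all the points
$d^nt$ would be zeros too. So $\gp_P(0)$ is a non-negative fixed point of $P$,
hence $\gp_P(0)=0$. If $m\ge1$ is the order of this zero, the functional equation
gives $P'(0)=d^m\ge d$, a contradiction. For the last statement take
$P(y)=f(1+y)-1$.
\end{proof}

The second lemma gives the Fourier coefficients of $\log H'$. It is an exact
counterpart of the Poisson summation that is used at first order in \cite{DG}. We
have $H'(e^x)=e^{(1/\gamma-1)x}(\go/\gamma+\go')(x)$. Let $\Pi$ be the function
$\log(\go/\gamma+\go')$ minus its mean, and let $E:=e^\Pi$. Since
$\go/\gamma+\go'$ is a multiple of $E$,
\begin{equation}\label{eq:omegaE}
\frac{\widehat\go_n}{\widehat\go_0}\,=\,
\frac{1}{1+in\gamma\tau}\,\frac{\widehat E_n}{\widehat E_0}\,.
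\end{equation}

\begin{lemma}\label{lem:Pi}
Set $Q(h):=\log f(e^h)$, $\mathtt h:=\tf^{-1}$ on $(0,\infty)$ and
$V(t):=\log(d/Q'(\mathtt h(t)))$. Then $|\Pi|\le\gep$ and, for $n\ne0$,
\begin{equation}\label{eq:Pi}
\widehat\Pi_n\,=\,\frac1{2\pi in}\int_0^\infty t^{-in\tau}V'(t)\dd t
\,=\,-\frac1{2\pi in}\int_0^\infty\tf(h)^{-in\tau}\frac{Q''(h)}{Q'(h)}\dd h\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $H$ is concave, $\Pi(x)-(1-1/\gamma)x$ is non-increasing. By periodicity
$\max\Pi-\min\Pi\le(1-1/\gamma)\log d=\gep$, and the first claim follows.

The function $V$ decreases from $\gep$ to $0$. By differentiating
$\mathtt h(dt)=Q(\mathtt h(t))$ we get
$\log\mathtt h'(t)=V(t)+\log\mathtt h'(dt)$. By concavity $\mathtt h'\to1$ at
infinity, so $\log\mathtt h'(t)=\sum_{k\ge0}V(d^kt)$. Now
$\mathtt h=\log\psi\circ H$, $H'(t/d)=e^\gep H'(t)$ and $(\log\psi)'(0)=1$.
Therefore
\[
\log H'(t)=\lim_{N\to\infty}\big(\log\mathtt h'(d^{-N}t)-N\gep\big)
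=\lim_{N\to\infty}\Big(\sum_{k\ge-N}V(d^kt)-N\gep\Big)\,.
\]
By monotone convergence, the Stieltjes measure of $x\mapsto\log H'(e^x)$ is the
sum over $k\in\bbZ$ of the Stieltjes measures of $x\mapsto V(d^ke^x)$. Integrating
$e^{-in\tau x}$ against it over one period gives the first equality in
\eqref{eq:Pi}. The second one is the change of variable $t=\tf(h)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:size}}
By convexity $\Phi(s)/s$ is non-decreasing, that is $\log\gO(x)+(\gamma-1)x$ is
non-decreasing. By periodicity $\gD\le(\gamma-1)\log w=\gep$.

If the lower bound fails, there is a sequence of maps of degree $d$ along which
$\gD/\gep\to0$, and hence $\gD\to0$. We omit the index of the sequence and we pass
to subsequences freely. In particular we assume that $w$ converges.

\medskip
\noindent\emph{Case 1: $w\to d$.}
We have $\sum_{j=1}^djp_{d-j}=d-w\sim d\gep$, and we may assume that
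$jp_{d-j}/(d-w)\to\nu_j$, where $(\nu_1,\dots,\nu_d)$ is a probability vector. From
\[
Q(h)=\log p_d+dh+\log\Big(1+\sum_{j=1}^d\frac{p_{d-j}}{p_d}e^{-jh}\Big)
\]
we see that $Q''/(\gep Q')$ tends to $\sum_j\nu_jje^{-jh}$, and that it is bounded
by a constant times $e^{-h}$ for $h>0$. Moreover $p_dx^d\le f(x)\le x^d$ for
$x\ge1$, so $h+(d-1)^{-1}\log p_d\le\tf(h)\le h$ and $\tf(h)\to h$. By
\eqref{eq:Pi} and dominated convergence, for $n\neq0$
\begin{equation}\label{eq:firstorder}
\frac{\widehat\Pi_n}{\gep}\ \longrightarrow\
-\frac{\Gamma(1-in\tau)}{2\pi in}\sum_{j=1}^d\nu_j\,j^{in\tau}\,.
\end{equation}
(This corresponds to the first order term of \cite{DG}.) On the other hand
$|\widehat\go_n|/\widehat\go_0\le e^{\gD/\gamma}-1=o(\gep)$, while
$E=1+\Pi+O(\gep^2)$ and $\gamma\to1$. So \eqref{eq:omegaE} gives
$\widehat\Pi_n=o(\gep)$, and $\sum_j\nu_jj^{in\tau}=0$ for every $n\ne0$. This says
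that a finitely supported probability on the unit circle is the uniform one, which
is absurd.

\medskip
From now on $\lim w<d$, and we normalize the maps so as to have compactness. There
is a unique $\rho>0$ such that
\[
P(y)\,:=\,\frac{f(1+\rho y)-1}{\rho}\,=\,wy+\sum_{j=2}^d\alpha_jy^j
\qquad\text{satisfies}\qquad\sum_{j=2}^d\alpha_j=1\,.
\]
The $\alpha_j$ are non-negative, so we may assume that $P$ converges to a
polynomial $P_*$. Define $s_*>0$ by $\psi(s_*)=1+\rho$ and set
$\Psi(z):=(\psi(s_*e^{z/\gamma})-1)/\rho$. Then $\Psi$ is entire and
\begin{equation}\label{eq:Psi}
\Psi(0)=1\,,\qquad\Psi(z+\log d)=P(\Psi(z))\,.
\end{equation}
Since $\Psi$ is a series in $e^{jz/\gamma}$, $j\ge1$, with positive coefficients,
$|\Psi(z)|\le\Psi(\Re z)$, and $\gl:=\log\Psi$ is a convex increasing bijection of
$\bbR$. For $y>0$ we have $G_P(y)=\tf(\log(1+\rho y))$. Hence, for $x\in\bbR$,
\begin{equation}\label{eq:k}
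k(x)\,:=\,\frac{G_P(\Psi(x))}{G_P(1)}\,=\,\frac{\Phi(s_*e^{x/\gamma})}{\Phi(s_*)}
\qquad\text{satisfies}\qquad e^{x-\gD}\le k(x)\le e^{x+\gD}\,.
\end{equation}

\medskip
\noindent\emph{Case 2: $P_*$ has degree $d$.}
Here $\lim w=1$ is allowed. By \eqref{eq:Psi}, $|\Psi(z)|\le P_n(1)$ for
$\Re z\le n\log d$, so we may assume that $\Psi$ converges locally uniformly to an
entire function $\Psi_*$. On $[1,\infty)$ we have $\alpha_d\le P(y)/y^d\le d+1$.
Therefore $|G_P-d^{-n}\log P_n|=O(d^{-n})$ on $[1,\infty)$, uniformly along the
sequence, and $G_P\to G_{P_*}$ locally uniformly there. The orbit of $1$ under
$P_*$ is unbounded, so $b:=G_{P_*}(1)>0$, and \eqref{eq:k} yields
$G_{P_*}(\Psi_*(x))=be^x$ for $x\ge0$. The function $h\mapsto G_{P_*}(e^h)$ is
convex and non-decreasing, so it takes each large value only once. By
\eqref{eq:Bott} we obtain
\[
\gp_{P_*}(t)\,=\,\Psi_*(\log(t/b))\qquad\text{for large real }t\,.
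\]
Thus $\gp_{P_*}$ extends analytically to $\bbC\setminus(-\infty,0]$. By the
identity theorem it is still $2\pi i$-periodic in the upper half-plane, so it
extends to an entire function. Since $1\le P_*'(0)<d$, this contradicts
Lemma~\ref{lem:rigid}.

\medskip
\noindent\emph{Case 3: $P_*$ has degree less than $d$.}
We show that $k$ develops a corner. Set $R(h):=\log P(e^h)$. Up to a constant
factor, $k$ is the composition of the three convex increasing functions $\gl$, $R$
and $h\mapsto G_P(e^h)$. So $k$ is convex and
\begin{equation}\label{eq:corner}
\frac{k'(x_2)}{k'(x_1)}\,\ge\,\frac{R'(\gl(x_2))}{R'(\gl(x_1))}
\qquad\text{for }x_1<x_2\,.
\end{equation}
Since $R'$ increases from $1$ to $d$, we can define $h_1<h_2$ by $R'(h_1)=d-3/4$
and $R'(h_2)=d-1/4$. The numbers $R'(h)$ and $R''(h)$ are the mean and the variance
of an integer valued random variable. Hence $R''\ge3/16$ on $[h_1,h_2]$, and
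$h_2-h_1\le8/3$. For fixed $h$ we have $\lim R'(h)\le\deg P_*\le d-1$, so
$h_1\to\infty$.

Next, $R(h)\ge2h$ for $h\ge0$, and $\gl(x)=R(\gl(x-\log d))$. Therefore
$\gl(x-\log d)\le\gl(x)/2$ whenever $\gl(x)>0$, and by convexity
$\gl'(x)\ge\gl(x)/(2\log d)$. So the points $x_j:=\gl^{-1}(h_j)$ satisfy
$x_2-x_1\le16\log d/(3h_1)\to0$, whereas by \eqref{eq:corner}
\begin{equation}\label{eq:jump}
\frac{k'(x_2)}{k'(x_1)}\,\ge\,\frac{4d-1}{4d-3}\,.
\end{equation}
But the convexity of $k$ and \eqref{eq:k} give, for all $x$ and $r>0$,
\begin{equation}\label{eq:kprime}
\frac{e^{-\gD}-e^{\gD-r}}r\,\le\,e^{-x}k'(x)\,\le\,\frac{e^{\gD+r}-e^{-\gD}}r\,.
\end{equation}
Hence $e^{-x}k'(x)\to1$ uniformly, which contradicts \eqref{eq:jump}.\qed

\subsection{Proof of Theorem~\ref{th:Julia}}
We start with (1). The set $\{s\ne0:\psi(s)\in K\}$ is closed in
$\bbC\setminus\{0\}$, symmetric with respect to $\bbR$ and invariant under
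multiplication by $w^{\pm1}$. It does not meet $(0,\infty)$. It contains $i$,
because $|\psi(i)|\le1$ and the closed unit disk lies in $K$. So $|\arg s|$ attains
on this set a minimum, which belongs to $(0,\pi/2]$, at some $s_0$ with
$\Im s_0>0$. The points $\psi(w^{-n}s_0)$ are in $J$ and $\psi(s)=1+s+O(s^2)$, so
this minimum is $\theta$.

Let $\Sigma_\theta:=\{s\ne0:|\arg s|<\theta\}$ and $u:=G\circ\psi$. On
$\Sigma_\theta$ the function $u$ is positive and harmonic, $u(\bar s)=u(s)$, and
$u=\Phi$ on $(0,\infty)$. Hence $\Phi$ extends analytically to $\Sigma_\theta$ with
$\Re\Phi=u$, and $\gO$ extends to $\{|\Im z|<\theta\}$. For $0\le y<\theta$
\[
0\,<\,e^{-\gamma x}u(e^{x+iy})\,=\,\sum_{n\in\bbZ}\widehat\gO_n
\cos\Big(\gamma y+\frac{2\pi iny}{\log w}\Big)e^{2\pi inx/\log w}\,.
\]
The mean $\widehat\gO_0\cos(\gamma y)$ of this function of $x$ is positive, so
$\gamma\theta\le\pi/2$. The mean also dominates all the Fourier coefficients. As
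$|\cos(a+ib)|\ge|\sinh b|$, we get \eqref{eq:Herglotz} by letting $y\nearrow\theta$.
If $\gamma\theta$ were equal to $\pi/2$, then $\gO$ would be constant by
\eqref{eq:Herglotz}, and this is excluded by Theorem~\ref{th:size}.

Suppose now that $\Phi$ is analytic in $\Sigma_{\theta'}$ for some
$\theta'\in(\theta,\pi)$. Let $U$ be the component of
$\{s\in\Sigma_{\theta'}:\Re\Phi(s)>0\}$ that contains $\Sigma_\theta$. We claim that
$u=\Re\Phi$ on $U$. Indeed, consider the open set of the points of $U$ near which
this identity holds. At a limit point $s\in U$ of this set we have
$u(s)=\Re\Phi(s)>0$, so $u$ is harmonic near $s$ and the identity holds near $s$
too. This proves the claim.

By continuity $\Re\Phi(s_0)=u(s_0)=0$. Near $s_0$ the set $\{\Re\Phi>0\}$ is a
finite union of curvilinear sectors, and one of them lies in $U$. Choose a point
$s_1$ on a side of this sector with $\Phi'(s_1)\ne0$. Using the local inverse of
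$\Phi$ at $s_1$, define for some small $r>0$
\[
\gp_n(t)\,:=\,f_n\circ\psi\circ\Phi^{-1}\big(\Phi(s_1)+d^{-n}t\big)\,,
\qquad|t|<rd^n\,.
\]
By the claim, $G(\gp_n(t))=\Re t$ when $\Re t>0$. So the analytic function
$e^{-t}\cA^{-1}(\gp_n(t))$ has modulus one on $\{|t|<rd^n,\ \Re t>t_0\}$, and on
this set $\gp_n(t)=\gp(t+i\beta_n)$ for some $\beta_n\in[-\pi,\pi]$. Thus $\gp$
continues analytically to $\{|t|<rd^n-\pi\}$ for every large $n$, which contradicts
Lemma~\ref{lem:rigid}. So the strip is maximal, and the value of
$\limsup_n|\widehat\gO_n|^{1/n}$ follows from the Cauchy--Hadamard formula.

\medskip
We turn to (2). For $d=2$ the map $f$ is affinely conjugate to $z^2+c$ with
$0<c<1/4$, whose critical orbit is bounded, so $J$ is connected. If $J$ is
connected, $\gp$ is analytic in $\{\Re t>0\}$, takes its values outside $K$, and is
injective on $\{\Re t>0,\ |\Im t|<\pi\}$. It is bounded near $0$, and
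$\gp(t)=e^{\mathtt h(t)}\to1$ as $t\searrow0$. By Lindel\"of's theorem,
$\gp(t)\to1$ as $t\to0$ in every sector $|\arg t|\le\beta<\pi/2$. With $\psi^{-1}$
the local inverse near $1$, the formula
\[
H(t)\,=\,w^n\psi^{-1}(\gp(d^{-n}t))\,,\qquad n\text{ large}\,,
\]
therefore extends $H$ to an injective analytic function without zeros on
$\{\Re t>0\}$, and $\psi\circ H=\gp$. This gives the analyticity of $\go$ and the
representation of $\cA$.

The function $T(z):=\gamma\log H(e^z)=z+\gamma\log\go(z)$ is injective in
$\{|\Im z|<\pi/2\}$, commutes with the translation by $\log d$, and is an
increasing bijection of $\bbR$. So $\Im T(z)>0$ when $\Im z>0$. We now compare
moduli, as in the proof of the Pommerenke--Levin--Yoccoz inequality. The map
$e^{i\tau z}\mapsto e^{i\tau T(z)}$ is injective and analytic, and preserves the
unit circle. It sends $\{e^{-\pi\tau/2}<|\zeta|<1\}$ onto a ring domain of modulus
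$\pi\tau/2$ whose outer boundary is the unit circle. This ring omits $0$. It also
omits the point $\exp(i\tau\gamma\log s_0)$, of modulus $e^{-\tau\gamma\theta}$,
because $\psi\circ H$ takes no value in $K$. By Gr\"otzsch's theorem
\cite[\S\S II.1, II.2]{LV}, a ring domain in the unit disk that separates $0$ and
$\zeta_0$ from the unit circle has modulus less than $\log(4/|\zeta_0|)$. Hence
$\tau\delta\le\log4$, which is the first bound in \eqref{eq:conn}.

For the second bound, note that $S(\zeta):=\log\Phi(e^{\zeta/\gamma})$ maps
$\{|\Im\zeta|<\gamma\theta\}$ into $\{|\Im z|<\pi/2\}$, and that $T\circ S$ is the
identity by analytic continuation. Fix $\theta'<\theta$. By periodicity the
supremum of $|\Im S|$ over $\{|\Im\zeta|\le\gamma\theta'\}$ is less than $\pi/2$.
Since $T$ is injective, $\Im T(x+iy)>\gamma\theta'$ for all $x$ if $y$ is close
enough to $\pi/2$. If $t_n$ are the Fourier coefficients of $\gamma\log\go$, this
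reads
\[
y-\gamma\theta'+i\sum_{n\ne0}t_n\sinh(n\tau y)\,e^{in\tau x}\,>\,0\,.
\]
So $|t_n\sinh(n\tau y)|\le y-\gamma\theta'$. Letting $y\nearrow\pi/2$ and then
$\theta'\nearrow\theta$ we find $|t_n|\le\delta/\sinh(n\pi^2/\log d)$ for $n\ge1$.
By \eqref{eq:Delta}, $\gD\le4\sum_{n\ge1}|t_n|$, and the proof is complete.\qed

\begin{rem}
Connectedness cannot be dropped from Theorem~\ref{th:Julia}(2). For $d=3$,
\eqref{eq:conn} gives $\gD<2.5\times10^{-4}$. On the other hand, the maps
$(1-p)x^2+px^3$ with $p\searrow0$ are in the situation of Case~3 above, where
\eqref{eq:jump} and $x_2-x_1\to0$ were obtained without assumptions on $\gD$. If
$\gD\le10^{-3}$, then \eqref{eq:kprime} with $r=0.06$ gives
$k'(x_2)/k'(x_1)\le1.14\,e^{x_2-x_1}$, and $1.14<11/9$. So $\gD>10^{-3}$ for all
small $p$.
\end{rem}

\section{Quantitative estimates for quadratic maps}\label{sec:quant}

In this section $d=2$ and we prove Theorem~\ref{th:quad}. We set
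$p:=w/2\in(1/2,1)$ and $q:=1-p$, so that $c=pq$ and
\begin{equation}\label{eq:epsc}
\gep\,=\,-\log\frac{1+\sqrt{1-4c}}2\,=\,\sum_{j\ge1}\frac1{2j}\binom{2j}{j}c^j
\,=\,c+\frac32c^2+\dots
\end{equation}
Since $f(1+y)=1+wy+p_2y^2$, two quadratic maps with the same $w$ are conjugate by a
dilation centered at $1$. This replaces $\Phi(s)$ by $\Phi(\rho s)$ for some
$\rho>0$, so it translates $\gO$ and multiplies it by a constant. We may therefore
assume that $f(x)=q+px^2$.

\subsection{A series for the Fourier coefficients}
The function $\sigma(y):=1-\sqrt{1-y}=y/2+\dots$ has non-negative Taylor
coefficients. So do the formal series in the variables $x_0,x_1,\dots$
\begin{equation}\label{eq:nested}
\mathcal B:=\sigma\big(x_0+\sigma(x_1+\sigma(x_2+\cdots))\big)\,,\qquad
\cL:=-\log(1-\mathcal B)\,.
\end{equation}
The iterates of $b\mapsto\sigma(c+b)$ starting from $0$ increase to the fixed point
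$q$. Hence $\mathcal B=q$ and $\cL=\gep$ when all the variables are equal to $c$.
After the substitution $x_l=cx^{2^l}$, the series $\mathcal B$ solves
$B(x)=\sigma(cx+B(x^2))$, that is \eqref{eq:B}, and $\cL$ becomes
$L(x):=\sum_m\ell_mx^m$. In particular $\ell_m\ge0$ and $\sum_m\ell_m=\gep$.

\begin{lemma}\label{lem:series}
For $n\ne0$ we have
$\widehat\Pi_n=(\log2)^{-1}\Gamma(-in\tau)\sum_{m\ge1}\ell_m\,m^{in\tau}$.
\end{lemma}

\begin{proof}
For $t>0$ set $z(t):=e^t(1-B(e^{-2t}))\in[pe^t,e^t]$. By \eqref{eq:B},
$z(2t)=z(t)^2+c$, that is $z(2t)/p=f(z(t)/p)$. It follows that
$\tf(\log(z(t)/p))=t$, so $e^{\mathtt h(t)}=z(t)/p$. Therefore
\[
V(t)=\log\frac{z(t)^2+c}{z(t)^2}=2L(e^{-2t})-L(e^{-4t})
=\sum_{m\ge1}\ell_m\big(2e^{-2mt}-e^{-4mt}\big)\,.
\]
Insert this in \eqref{eq:Pi}, integrate term by term and use $2^{i\tau}=1$.
\end{proof}

The difficulty is to bound $D$ from below. The terms of degree one in $\cL$
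contribute exactly $c$ to $D$, but the other terms have total mass $\gep-c$, which
exceeds $c$ when $w$ is close to $1$. We obtain the necessary cancellation by
summing first over the largest index that appears in a monomial of $\cL$.

\subsection{Grouping the monomials}
Write $\chi(u):=u^{i\tau}$, so that $\chi(2u)=\chi(u)$. The number $D$ is obtained
from $\cL$ by replacing each monomial $\prod_lx_l^{k_l}$ with
$c^{\sum k_l}\chi(\sum_lk_l2^l)$. The part of degree one of $\cL$ is
$\sum_l2^{-l-1}x_l$, and it gives $c$. To organize the rest, define
\begin{equation}\label{eq:LN}
L_0(y):=-\tfrac12\log(1-y)\,,\qquad L_{N+1}(y):=L_N(x_N+\sigma(y))\,,
\end{equation}
and write $L_N(y)=\sum_{j\ge0}A_{N,j}(x_0,\dots,x_{N-1})\,y^j$. For every $N$ we
have $\cL=L_N(x_N+Y)$, where $Y=\sigma(x_{N+1}+\sigma(\cdots))$ has linear part
$\sum_{k\ge1}2^{-k}x_{N+k}$. So the monomials of $\cL$ whose second largest index,
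counted with multiplicity, is $N$ add up to
\[
\sum_{j\ge2}A_{N,j}\Big(x_N^j+jx_N^{j-1}\sum_{k\ge1}2^{-k}x_{N+k}\Big)\,.
\]
We call a \emph{group} the choice of $N\ge0$, of $j\ge2$ and of a term
$\beta\prod_{l<N}x_l^{k_l}$ of $A_{N,j}$. To a group we attach the numbers
\[
W:=\beta\,c^{\,j+\sum k_l}\,,\qquad v:=\sum_{l<N}k_l2^{l-N}\,,\qquad u:=j-1+v\,.
\]
With the notation
\begin{equation}
\xi(u):=\sum_{k\ge1}2^{-k}\chi(u+2^k)\,,\qquad\eta(u):=\chi(u+1)+2\xi(u)\,,
\end{equation}
we have obtained
\begin{equation}\label{eq:groups}
\gep-c=\sum_{\text{groups}}(j+1)W\,,\qquad
D-c=\sum_{\text{groups}}W\big(\eta(u)+(j-2)\xi(u)\big)\,.
\end{equation}
The next lemma shows that $j$ and $u$ are small on average, uniformly in $N$ and
$w$. Lemma~\ref{lem:xi} shows that for such values there is cancellation in $\xi$
and $\eta$.

\begin{lemma}\label{lem:weights}
Fix $N$, and let $W_j$ be the sum of $W$ over the groups with given $N$ and $j$.
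Then $W_{j+1}\le W_j/3$, and the sum of $vW$ over these groups is at most
$(j+4)W_j/3$.
\end{lemma}

\begin{proof}
Set $U_N:=\sum_{l<N}2^{l-N}x_l\,\partial L_N/\partial x_l$. From now on all the
$x_l$ are equal to $c$, and we write
\[
L_N(y)=\sum_ja_jy^j\,,\qquad L_N(c+b)=\sum_rg_rb^r\,.
\]
Then $W_j=a_jc^j$, and the sum of $vW$ is $c^j$ times the coefficient of $y^j$ in
$U_N$.

Let $y_*:=c+p=1-q^2$. The map $y\mapsto c+\sigma(y)$ sends the upper half-plane
into itself and $(-\infty,y_*)$ into itself. By induction, $L_N$ sends the upper
half-plane into itself and is real and analytic on $(-\infty,y_*)$. By Nevanlinna's
representation \cite[Ch.~II]{Don},
$L_N'(y)=C+\int_{[y_*,\infty)}(t-y)^{-2}\mu(\mathrm dt)$ with $C\ge0$ and $\mu$ a
positive measure. So the ratio of two consecutive Taylor coefficients of $L_N$ at a
point $y_0<y_*$, of orders $r+1$ and $r\ge1$, is at most $1/(y_*-y_0)$. Since
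$c/y_*=q/(1+q)\le1/3$ and $y_*-c=p\ge1/2$, we get
\begin{equation}\label{eq:ratio}
W_{j+1}\le W_j/3\,,\qquad g_{r+1}\le2g_r\quad(r\ge1)\,.
\end{equation}

Let $\preceq$ denote inequality between the coefficients of $y^j$ for all $j\ge1$.
It remains to prove that $U_N\preceq(yL_N'+4L_N)/3$. This holds for $N=0$, because
$U_0=0$. Assume it for $N$. By \eqref{eq:LN},
$U_{N+1}(y)=\frac12(U_N+cL_N')(c+\sigma(y))$. For $r\ge1$, the coefficient of $b^r$
in $(U_N+cL_N')(c+b)$ is at most
\[
\frac{r+4}3\,g_r+\frac{4c}3(r+1)g_{r+1}\,\le\,(r+2)g_r\,,
\]
by \eqref{eq:ratio} and $c\le1/4$. Hence
$U_{N+1}\preceq\sum_{r\ge1}(r/2+1)g_r\sigma^r$.

On the other hand $L_{N+1}=\sum_rg_r\sigma^r$, and $y=2\sigma-\sigma^2$ implies
$y\sigma'=\sigma+\frac12\sum_{k\ge2}\sigma^k$. Thus
\[
yL_{N+1}'=\sum_{r\ge1}\Big(rg_r+\frac12\sum_{l=1}^{r-1}lg_l\Big)\sigma^r\,.
\]
By \eqref{eq:ratio},
$\sum_{l=1}^{r-1}lg_l\ge g_r\sum_{l=1}^{r-1}l2^{l-r}=(r-2+2^{1-r})g_r$. It follows
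that $\sum_{r\ge1}(r/2+1)g_r\sigma^r\preceq(yL_{N+1}'+4L_{N+1})/3$, which completes
the induction.
\end{proof}

\subsection{Estimating $\xi$ and $\eta$}
These two functions do not depend on $w$, and a short table is enough to control
them.

\begin{lemma}\label{lem:xi}
We have $|\eta(u)|\le0.5+u/5$ for $u\ge1$, and $|\xi(u)|\le0.32+u/20$ for $u\ge2$.
\end{lemma}

\begin{proof}
For $u\ge14$ this follows from $|\eta|\le3$ and $|\xi|\le1$. Summing the series we
find, with errors smaller than $2\times10^{-4}$,
\begin{align*}
\xi(1)&=-0.3649+0.1242\,i\,,&\xi(5/4)&=-0.2077-0.1448\,i\,,\\
\xi(3/2)&=0.0385-0.2175\,i\,,&\xi(7/4)&=0.2372-0.1210\,i\,.
\end{align*}
The identity $\xi(2u)=(\chi(u+1)+\xi(u))/2$ then gives the following upper bounds.
The last row is an upper bound for $e:=\frac{62}8\big(\frac{u'-u}{u+2}\big)^2$,
where $u'$ is the node that follows $u$.
\begin{center}\footnotesize\setlength{\tabcolsep}{3.5pt}
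\begin{tabular}{c|ccccccccccccccc}
$u$&1&1.25&1.5&2&2.5&3&3.5&4&5&6&7&8&10&12&14\\ \hline
$|\eta|$&.37&.60&.59&.45&.66&.91&1.04&1.08&1.15&1.30&1.47&1.57&1.68&1.78&1.90\\
$|\xi|$&&&&.33&.40&.40&.38&.36&.38&.44&.48&.49&.51&.54&.58\\
$e$&.06&.05&.16&.13&.10&.08&.07&.22&.16&.13&.10&.31&.22&.16&
\end{tabular}
\end{center}
To pass to the points between the nodes, note that with $r:=(m-2)/(u+m)$
\[
(u+2)^2\left|\frac{\mathrm d^2}{\mathrm du^2}\frac{\chi(u+m)}{\chi(u+2)}\right|
=\sqrt{\tau^4r^4+\tau^2r^2(2-r)^2}\,.
\]
For $u\ge1$ this is at most $23.5$, $0$, $14.4$, $37.5$ when $m=1,2,4,8$
respectively, and at most $82.7$ when $m\ge16$. So the second derivative of
$\eta(u)/\chi(u+2)$ is bounded by $62/(u+2)^2$, and that of $\xi(u)/\chi(u+2)$ by a
third of this. On $[u,u']$ these two functions therefore differ from their linear
interpolations by at most $e$ and $e/3$. The modulus of an affine function is
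convex. Hence it suffices that, at both ends of each interval, the claimed
inequalities hold with margins $e$ and $e/3$ respectively. The table shows that
they do.
\end{proof}

\subsection{Proof of Theorem~\ref{th:quad}}
We first estimate $D$. Since $u\ge j-1$, Lemma~\ref{lem:xi} bounds the contribution
of a group to $D-c$ by $WM$, where
\[
M:=0.5+\frac u5+(j-2)\Big(0.32+\frac u{20}\Big)\,.
\]
Fix $N$ and put $n:=j-2$. By Lemma~\ref{lem:weights}, the $W$-weighted mean of $u$
over the groups with given $N$ and $j$ is at most $3+4n/3$. So the sum of
$W\big(M-0.44(j+1)\big)$ over these groups is at most $W_{n+2}\,m_n$, with
\[
m_n:=-\frac{11}{50}+\frac{89}{300}\,n+\frac{n^2}{15}\,.
\]
For $n\ge1$ we have $m_n>0$ and $W_{n+2}\le3^{-n}W_2$. Therefore
\[
\sum_{n\ge0}W_{n+2}m_n\,\le\,W_2\sum_{n\ge0}3^{-n}m_n
\,=\,W_2\,(-0.33+0.2225+0.1)\,\le\,0\,.
\]
Summing over $N$ and using \eqref{eq:groups} we get $\sum WM\le0.44(\gep-c)$.

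The groups made of monomials of degree two have $j=2$, $u=1$ and $M=0.7$. By
\eqref{eq:epsc} their weights $W$ add up to $c^2/2$. Treating them exactly, we
arrive at
\begin{equation}\label{eq:Dest}
\Big|D-c-\frac{\eta(1)}2c^2\Big|\ \le\
\min\Big(0.44(\gep-c)-0.35c^2\,,\ \gep-c-\frac32c^2\Big)\,,
\end{equation}
where the second bound is just the triangle inequality. Since
$\Re\eta(1)\ge0.26$ and $|\eta(1)|\le0.37$,
\[
1+0.48\,c-0.44\Big(\frac\gep c-1\Big)\ \le\ \frac{|D|}c\ \le\
1-0.165\,c+0.44\Big(\frac\gep c-1\Big)\,.
\]
By \eqref{eq:epsc} the left-hand side decreases with $c$ and the right-hand side
increases. At $c=1/4$, where $\gep=\log2$, they are equal to $0.340\ldots$ and
$1.738\ldots$. Hence $c/3\le|D|\le7c/4$.

\medskip
We now go back to $\gO$. Set $\vartheta:=e^{-\pi^2/\log2}<6.55\times10^{-7}$ and
$\mu:=|\widehat\Pi_1|$, and recall that $|\Gamma(iy)|^2=\pi/(y\sinh\pi y)$.
Lemma~\ref{lem:series} gives
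\[
|\widehat\Pi_n|\le1.21\,\gep\,\vartheta^{|n|}\,,\qquad
1.2\,\vartheta|D|\le\mu\le5.5\times10^{-7}\,,\qquad
A=\frac{2\mu}{|1/\gamma+i\tau|}\le1.3\times10^{-7}\,.
\]
Moreover $\gep\le4c\log2\le8.32\,|D|$. We use the norm
$\|g\|:=\sum_n2^{|n|}|\widehat g_n|$, which is submultiplicative. Let $\Pi^{(1)}$ be
the sum of the harmonics $n=\pm1$ of $\Pi$. Then
\[
\|\Pi-\Pi^{(1)}\|\le9.7\,\gep\,\vartheta^2\le4.5\times10^{-5}\mu\,,\qquad
\|E-1-\Pi\|\le\|\Pi\|^2\le10^{-5}\mu\,.
\]
So $\|E-1-\Pi^{(1)}\|\le6\times10^{-5}\mu$, and \eqref{eq:omegaE} becomes, for some
real $x_1$,
\begin{equation}\label{eq:omega}
\frac{\go(x)}{\widehat\go_0}
=1+\frac{A}{\gamma\widehat E_0}\big(\cos(\tau x-x_1)+r(x)\big)\,,\qquad
\|r\|\le3\times10^{-5}\,,\quad|\widehat E_0-1|\le10^{-10}\,.
\end{equation}
In particular $|r'|/\tau$ and $|r''|/\tau^2$ are smaller than $4\times10^{-5}$. Thus
$\go'$ does not vanish where $|\sin(\tau x-x_1)|\ge1/2$. On each of the two remaining
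intervals of a period it is strictly monotone and changes sign. So $\go$ has exactly
two critical points per period, and by \eqref{eq:H} the same is true for $\gO$.

Finally set $g:=\gamma\log(\go/\widehat\go_0)$. By \eqref{eq:omega},
$|g(x)-A\cos(\tau x-x_1)|\le4\times10^{-5}A$. For $y:=\log H(e^x)$, formula
\eqref{eq:H} reads
\[
\log\gO(y)=-\gamma\log\widehat\go_0-g(x)\,,\qquad
\tau x=\frac{2\pi y}{\log w}-\tau\gamma\log\widehat\go_0-\tau g(x)\,.
\]
Since $|\tau g|\le2\times10^{-6}$, \eqref{eq:sinus} follows. Hence
$|\gD-2A|\le2\times10^{-4}A$. By \eqref{eq:A}, $2A/|D|$ lies between
$3.44\times10^{-7}$ and $3.48\times10^{-7}$. Together with the bounds on $|D|$ this
gives \eqref{eq:explicit}.\qed

\subsection{Comparison with numerical values}
Away from $w=1$, \eqref{eq:Dest} is much more precise than \eqref{eq:explicit}. For
$w=9/5$ it gives $|D|=0.0911\pm0.0033$, so $A=(1.574\pm0.06)\times10^{-8}$. The
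computation in \cite[\S3]{CG} gives a first harmonic $1.59\times10^{-8}$ and a mean
$1.0129$, whose ratio is $1.57\times10^{-8}$. For $w=3/2$ we get
$|D|=0.192\pm0.033$, so $\gD=(6.66\pm1.2)\times10^{-8}$, and the values reported in
\cite[Fig.~2]{CG} correspond to $\gD\approx6.64\times10^{-8}$.

\end{document}
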